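# The Price of Uncoded Placement in Caching with User-Dependent Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server broadcasts over a shared link to users that have caches and individual file preferences. When the users are alike, filling the caches with plain file bits is known to be optimal to within a constant factor. We show that this fails once preferences differ between users. Even with equal file sizes and equal cache sizes, every uncoded placement can need $\Omega(\log N)$ times the optimal rate, where $N$ is the number of files. We also show that this is nearly the worst case. For arbitrary file sizes, cache sizes, and user-dependent popularities, a grouped scheme with uncoded placement is within a factor $O(\log N\log\log N)$ of optimal, using no additional memory. Both results hold for the expected rate and for the peak rate.

## I. Introduction

Caches reduce traffic by holding content near the users before it is requested. We study the shared-link network of Maddah-Ali and Niesen [1], in which a server with $N$ files serves $K$ users. The caches are filled in a *placement phase*, before the requests are known. In the *delivery phase*, one broadcast message must satisfy all requests. A placement is *uncoded* if every cache holds a subset of the bits of the library. The broadcast may still be coded in any way.

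Uncoded placement has been enough for approximate optimality in one version of this network after another. For identical users and equally popular files, it loses at most a factor $2.00884$ [2]. For a nonuniform popularity common to all users, Niesen and Maddah-Ali [3] introduced file grouping and obtained a guarantee with logarithmic losses in rate and memory. Zhang, Lin, and Wang [4] improved this to a constant factor. Constant factors are also known for the peak rate with unequal caches [5], unequal files [6], and multi-level popularity [7]. Coded placement does help in the symmetric system [8], [9], but by [2] its gain there is bounded.

Much less is known when each user has its own popularity distribution. Chang and Wang [10] point to this as an open problem and study users that request uniformly from individual demand sets. The fully heterogeneous problem is solved for $N=K=2$ [11]. For one structured family of preferences, a constant gap is known over part of the memory range [12], and a factor of two relative to the best *uncoded* placement is known over the whole range [13]. The unbounded gap found in [14] is between two kinds of uncoded placement, selfish and unselfish. These works leave open whether the restriction to uncoded placement costs only a constant factor.

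We answer this question in the negative, and we determine the largest possible cost up to a factor $O(\log\log N)$. A small example shows where the gain comes from.

**Example 1.** There are two files $A,B$ of unit size and three users. User one always requests $A$, user two always requests $B$, and both have caches of size $2/3$. User three requests each file with probability $1/2$ and has a cache of size $1$.

Split the files into thirds, $A=(A_0,A_1,A_2)$ and $B=(B_0,B_1,B_2)$, and fill the caches with
$$Z_1=(A_1,A_2),\qquad Z_2=(B_1,B_2),\qquad Z_3=(A_0,\,B_0,\,A_2\oplus B_1).$$
If user three requests $A$, the server sends $A_0\oplus A_1$ and $B_0\oplus B_1$. The first two users obtain their missing thirds. User three obtains $A_1$ and $B_1$, and its cached XOR turns $B_1$ into $A_2$. A request for $B$ is served by $A_0\oplus A_2$ and $B_0\oplus B_2$. The rate is $2/3$, which the first two users would need even if they were alone. With uncoded placement the expected rate is at least $5/6$. This follows from bound (2) below, applied to users one and three when $B$ is requested, and to users two and three when $A$ is requested.

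Thus a coded cache lets a user spread its request over transmissions that are needed anyway. We show that logarithmically many classes of users can share the same transmissions in this way. To show that little more can be gained, we develop the grouping, uniformization, and symmetrization ideas of [3] into an argument that loses no memory.

Section II defines the problem and Section III recalls the results we use. Section IV states our results and Section V concludes. The proofs are in the appendices.

## II. Problem Setting

The library consists of independent, uniformly distributed files $W_1,\dots,W_N$, where $W_n$ has $F_nF$ bits. User $k$ stores a function $Z_k$ of the library of at most $M_kF$ bits. The numbers $F_n>0$ and $M_k\ge0$ are arbitrary. All sizes and entropies are normalized by $F$. We let $F\to\infty$ and ignore rounding to whole bits. Logarithms are to base two.

User $k$ requests file $n$ with probability $p_{k,n}$, independently of the other users. Its *demand set* is $\mathcal D_k=\{n:p_{k,n}>0\}$. For every demand vector $d\in\prod_k\mathcal D_k$, the server sends a message of size $R_d$. From this message, $d$, and $Z_k$, user $k$ must recover $W_{d_k}$.

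The *expected rate* of a scheme is $\sum_d\bigl(\prod_kp_{k,d_k}\bigr)R_d$, and its *peak rate* is $\max_dR_d$. We write $R^\star$ and $\hat R^\star$ for the infima of the expected and peak rates achievable for all large $F$. We write $R^\star_{\rm u}$ and $\hat R^\star_{\rm u}$ for the same infima over schemes with uncoded placement and arbitrary delivery. All four quantities refer to the same cache sizes.

## III. Background on Coded Caching

We need two known facts. The first is the scheme of [1, Theorem 1]. Suppose that $V$ users each cache $s$ packets' worth of a library of $L\ge s$ equal packets, and that $Vs/L$ is an integer. There is an uncoded placement under which any requests, one packet per user, can be served by sending
$$\frac{V(1-s/L)}{1+Vs/L}\le\frac Ls \tag{1}$$
packets. By adding dummy users, the bound $L/s$ holds for every $V$.

The second is the acyclic bound of index coding [15], applied to caching in [16]. Consider unit-size files and an uncoded placement in which user $k$ holds a fraction $z_{k,n}$ of file $n$. If users $k_1,\dots,k_r$ request distinct files, then
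$$R_d\ \ge\ \sum_{j=1}^r\Bigl(1-\sum_{i\le j}z_{k_i,d_{k_j}}\Bigr). \tag{2}$$
To see this, withhold for each $j$ the bits of file $d_{k_j}$ cached by none of $k_1,\dots,k_j$. A receiver given all other bits and the message can imitate these users in turn. It therefore recovers all withheld bits.

We also draw on three ideas from [3]. *Grouping* divides the library into logarithmically many groups and serves each by a symmetric scheme. *Uniformization* discards requests at random so that the remaining ones have a convenient distribution. *Symmetrization* applies a cut-set bound to several dependent demand vectors at once, chosen so that the expected rate controls the cost of each.

## IV. Theoretical Results

Our first result shows that differing preferences alone make uncoded placement suboptimal by an unbounded factor.

**Theorem 1.** *For every integer $J\ge1$ there is a system with $K=(4^J-1)/3$ users, $N\le32^J$ files of unit size, equal cache sizes, and each user's request uniform on its demand set, such that*
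$$R^\star\le\hat R^\star\le\frac1J\qquad\text{and}\qquad \hat R^\star_{\rm u}\ge R^\star_{\rm u}\ge\frac1{19}.$$

In this system, enlarging the caches by a factor $1+1/(2J)$ lets every user store its entire demand set. A comparison that allows a constant-factor increase in memory therefore cannot detect the gap. To bound the gap from above, we need a scheme and a converse that use exactly the same memory.

Files cannot be grouped by popularity here, since the users disagree about it. We instead index the groups by their exchange rate between memory and load, and we allow a file to be divided among several groups. Let
$$\ell=\lceil\log N\rceil+1,\qquad S=2^{\ell-1},\qquad \mathcal S=\{1,2,4,\dots,S\}.$$
File $n$ is divided into parts of sizes $x_{n,0}$ and $x_{n,s}$, $s\in\mathcal S$. The parts with index $s$ form group $s$. The scheme works as follows.

- Group $0$ is always broadcast in full.
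- For $s\in\mathcal S$, user $k$ stores an amount $z_{k,n,s}$ of part $s$ of file $n$ directly.
- For $s\in\mathcal S$ with $s<S$, the scheme behind (1) is run on group $s$. User $k$ spends memory $sb_{k,s}$ on it and can then retrieve any amount $b_{k,s}$ of the group. We set $b_{k,S}=0$.
- Whatever a user still lacks is sent to it uncoded.

Put $\theta_s=1/s$ for $s<S$ and $\theta_S=0$. Let $R_{\rm G}$ be the minimum of
$$\sum_nx_{n,0}+\sum_{n,s}\theta_sx_{n,s}+\sum_{k,n}p_{k,n}\sum_s\bigl(x_{n,s}-z_{k,n,s}-b_{k,s}\bigr)^+ \tag{3}$$
over nonnegative variables satisfying
$$x_{n,0}+\sum_sx_{n,s}=F_n,\qquad z_{k,n,s}\le x_{n,s},\qquad\sum_{n,s}z_{k,n,s}+\sum_ssb_{k,s}\le M_k. \tag{4}$$
Here $s$ ranges over $\mathcal S$. This is a linear program with $O(KN\ell)$ variables and constraints. Define $\hat R_{\rm G}$ in the same way, with the average over $n$ in the last term of (3) replaced, for each $k$, by the maximum over $n\in\mathcal D_k$.

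**Theorem 2.** *For every system, $R^\star_{\rm u}\le R_{\rm G}$ and $\hat R^\star_{\rm u}\le\hat R_{\rm G}$.*

The next theorem compares the grouped scheme with all schemes, including those with nonlinear coded placement.

**Theorem 3.** *For every system,*
$$R_{\rm G}\le c\,\ell\,(\lceil\log\ell\rceil+2)\,R^\star\qquad\text{and}\qquad\hat R_{\rm G}\le c\,\ell\,(\lceil\log\ell\rceil+2)\,\hat R^\star,$$
*where $c=8960$.*

We have not tried to optimize $c$. The factor does not depend on the number of users, the file sizes, the cache sizes, or the popularities. The three theorems together give the following.

**Corollary 1.** *Let $\Gamma(N)$ be the supremum of $R^\star_{\rm u}/R^\star$ over all systems with at most $N$ files and $R^\star>0$. Then*
$$\Omega(\log N)\ \le\ \Gamma(N)\ \le\ O(\log N\log\log N).$$
*The same bounds hold for the ratio of peak rates.*

**Example 2** (*Familiar special cases*). For a single user, putting everything in group $S$ and optimizing $z$ amounts to caching the most popular content. For unit files and equal caches with $1\le M<N$, putting everything in group $s=2^{\lfloor\log M\rfloor}$ with $b_{k,s}=1$ gives $R_{\rm G}\le2N/M$. The program lets different users apply these two strategies to the same file.

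Theorems 1, 2, and 3 are proved in Appendices A, B, and C. The main difficulty is in Theorem 3. A cut-set bound with randomly chosen users loses a little whenever too many of them hold the same file, and here even a small loss can exceed the entire rate. We avoid the loss by letting the requests for such files depend on the other users in the cut. We then show that these dependent requests cost only a constant factor more than independent ones.

## V. Conclusions

With user-dependent preferences, uncoded placement is not optimal to within a constant factor, and its worst-case loss is $(\log N)^{1+o(1)}$. In particular, a converse proved under uncoded placement can exceed the true optimal rate by an unbounded factor in this setting.

Two questions remain. We have not removed the factor $\log\log N$ in Corollary 1. We also do not give a scheme that is within a constant factor of $R^\star$ for all systems. By Theorem 1, such a scheme must code in the caches.

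## Appendix A: Proof of Theorem 1

Let $L=2J\cdot4^{J-1}$. There are $L$ *shared* files. For each $i\in\{0,\dots,J-1\}$, divide them into $2^i$ consecutive intervals of equal length, and create $2^i$ users for each interval. This gives $K=(4^J-1)/3$ users. For a user $k$ created at step $i$, let $\mathcal T_k$ be its interval and put
$$m_k=|\mathcal T_k|=L/2^i,\qquad\Delta_k=\frac{m_k^2}{2JL}=4^{J-1-i}.$$
The demand set of user $k$ consists of $\mathcal T_k$ and a set $\mathcal P_k$ of $L+\Delta_k-m_k\le L$ *private* files that no other user requests. All caches have size $L$. Then
$$|\mathcal D_k|=L+\Delta_k\le\tfrac32L,\qquad\sum_k\Delta_k=\frac L2,\qquad N\le(K+1)L\le32^J.$$

### A. The Coded Placement

Split each shared file $n$ into equal packets $W_{n,k,n'}$, one for every user $k$ with $n\in\mathcal T_k$ and every $n'\in\mathcal T_k$. Each step $i$ contributes $2^i\cdot L/2^i=L$ packets, so a packet has size $1/(JL)$. User $k$ stores

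- its private files;
- all packets $W_{n,k',n'}$ with $n\in\mathcal T_k$ and $k'\ne k$;
- the sums $W_{n,k,n'}\oplus W_{n',k,n}$ for all $n<n'$ in $\mathcal T_k$.

Indexing symbols by pairs in this way is the pattern used in repair-by-transfer storage codes [17]. Compared with storing all of $\mathcal D_k$, the user replaces $m_k^2$ packets by $\binom{m_k}2$ sums. This saves $m_k(m_k+1)/(2JL)\ge\Delta_k$, so the memory constraint holds.

For each shared file $n$, the server sends
$$\bigoplus_{k:\ n\in\mathcal T_k,\ d_k\in\mathcal T_k}W_{n,k,d_k}.$$
The rate is $L/(JL)=1/J$.

A user requesting a private file already has it. Suppose that $d_k\in\mathcal T_k$. For every $n\in\mathcal T_k$, user $k$ knows all other terms of the sum for file $n$, and so obtains $W_{n,k,d_k}$. For $n=d_k$ this is one of its missing packets. For $n\neq d_k$, the cached sum converts it into $W_{d_k,k,n}$. The user thus recovers its whole file, and $\hat R^\star\le1/J$.

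### B. Uncoded Placements (Uniformization Argument)

Fix a scheme with uncoded placement $(z_{k,n})$ and expected rate $R$. We apply (2) twice.

First, mark users that request a private file, independently, so that for each $n\in\mathcal P_k$ user $k$ is marked and requests $n$ with probability exactly $2/(3L)$. This is possible because $|\mathcal D_k|\le3L/2$. Apply (2) to the marked users in any order. We only weaken the bound by subtracting what *all* users hold of each marked request. Taking expectations gives
$$\frac{3L}2R\ \ge\ \sum_k\Bigl(|\mathcal P_k|-\sum_{n\text{ private}}z_{k,n}\Bigr). \tag{5}$$

Second, mark users that request a shared file, independently, so that for each $n\in\mathcal T_k$ user $k$ is marked and requests $n$ with probability exactly $1/(4L)$. A shared file lies in the intervals of $L/m$ users with interval length $m$. Hence, for any shared file $n$,
$$\mathbb E\,\#\{k'\text{ marked}:\ m_{k'}\ge m_k,\ d_{k'}=n\}\le\sum_{j\ge0}\frac1{4\cdot2^jm_k}=\frac1{2m_k}. \tag{6}$$

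Keep a marked user $k$ if no other marked user $k'$ with $m_{k'}\ge m_k$ requests a file in $\mathcal T_k$. This condition is independent of the request and mark of $k$. By (6) it has probability at least $1/2$. Order the kept users by nondecreasing $m_k$. Every user after $k$ then requests a file outside $\mathcal T_k$, so the requests are distinct and (2) applies.

The term $1-z_{k,d_k}$ contributes at least $\frac1{8L}\sum_{n\in\mathcal T_k}(1-z_{k,n})$ in expectation. User $k$ is marked with probability $m_k/(4L)$. By (6) and independence, the terms $z_{k,d_{k'}}$ subtracted for later users $k'$ have total expectation at most $\frac1{8L}\sum z_{k,n}$, where the sum is over shared files outside $\mathcal T_k$. Therefore
$$8L\,R\ \ge\ \sum_k\Bigl(m_k-\sum_{n\text{ shared}}z_{k,n}\Bigr). \tag{7}$$

Adding (5) and (7) and using $\sum_nz_{k,n}\le L$ gives $\frac{19}2LR\ge\sum_k\Delta_k=L/2$. Hence $R\ge1/19$. ∎

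## Appendix B: Proof of Theorem 2

Take a point satisfying (4) and a small packet size $\gamma>0$. Round each $x_{n,s}$ up to a multiple of $\gamma$ by padding with zeros. Round each $z_{k,n,s}$ and $b_{k,s}$ down to a multiple of $\gamma$. The memory constraints still hold, and the objective increases by $O(\gamma)$.

For $s<S$, user $k$ simulates $b_{k,s}/\gamma$ virtual users of the scheme behind (1). The library of this scheme is the set of packets in group $s$, and each virtual user has a cache of $s$ packets. If the group has fewer than $s$ packets, each virtual user stores all of them. This takes memory at most $sb_{k,s}$, and the placement is uncoded.

When user $k$ requests file $n$, it lacks at most $x_{n,s}-z_{k,n,s}$ of part $s$. Its virtual users request as many of these packets as they can, and idle virtual users request arbitrary packets. By (1), all virtual users of group $s$ are served at rate at most $\frac1s\sum_nx_{n,s}$. The remaining packets, of total size $\sum_s(x_{n,s}-z_{k,n,s}-b_{k,s})^+$, are sent uncoded, as is group $0$. Averaging or maximizing over the demands and letting $\gamma\to0$ proves both inequalities. ∎

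## Appendix C: Proof of Theorem 3

Fix a scheme with expected rate $R$, and put $g=\lceil\log\ell\rceil+2$. We state four claims, derive the theorem from them, and then prove them.

**Claim 1.** *There are $\lambda_k,q_{k,n}\in[0,1]$ with $\lambda_kq_{k,n}\le p_{k,n}$ and*
$$R_{\rm G}\le\sum_k\lambda_k\Bigl(\sum_nq_{k,n}F_n-M_k\Bigr), \tag{8}$$
*and there is an ordering $<_\nu$ of the files for each $\nu\in\mathcal S$, with the following property. Let $\mathcal H_{k,1}=\emptyset$. For $\nu\ge2$, let $\mathcal H_{k,\nu}$ be the longest initial segment of $<_\nu$ on which $q_{k,\cdot}$ sums to at most $2\nu$. Then*
$$\sum_{k:\ n\notin\mathcal H_{k,\nu}}\lambda_kq_{k,n}\le\frac4\nu\qquad\text{for all }n\text{ and }\nu. \tag{9}$$

From these data we build a random schedule of requests. Users with $\lambda_k=0$ take no part in it.

*Classes and lists.* Let $\mathcal H_{k,2S}$ be the set of all files. The *class* of file $n$ for user $k$ is the smallest $\nu\in\mathcal S$ with $n\in\mathcal H_{k,2\nu}$. A file of class $\nu$ lies outside $\mathcal H_{k,\nu}$, and $q_{k,\cdot}$ sums to at most $4\nu$ over the class.

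A *list* for user $k$ is a random set that contains each file $n$ with probability $q_{k,n}$ and always has at most $4\nu$ files of class $\nu$. To draw one, lay half-open intervals of lengths $q_{k,n}$ end to end within each class, and select those hit by a uniformly shifted copy of the integers.

*Anchors.* Let $P_k$ be the power of two with $8\le\lambda_kP_k<16$. Every nonempty class $\nu$ of user $k$ satisfies $\nu\le P_k$. This is clear for $\nu=1$, and otherwise $2\nu<\sum_nq_{k,n}\le1/\lambda_k$.

Take $\tau$ time slots, where $\tau$ is a power of two that is at least $S$ and at least every $P_k$. A *block* is an aligned dyadic interval of slots. In each block of length $P_k$, place one *anchor* of user $k$ at a uniformly chosen slot and give it a list. All positions and lists are independent. Each anchor stands for one use of the cache $Z_k$ in the cut-set argument.

*Crowded files.* For $\nu\in\mathcal S$ and integers $h\ge0$, put
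$$s(\nu,h)=\nu\,2^{1-2^h},\qquad B_h=4+\lceil g/2^h\rceil.$$
Call $(\nu,h)$ a *stage* if $s(\nu,h)\ge1$. This forces $2^h\le\ell$, so each $\nu$ has at most $g$ stages, and
$$\sum_{\text{stages }(\nu,h)}B_h\le7\ell g. \tag{10}$$
Let $Q$ be a block of length $s(\nu,h)$. An anchor of user $k$ *counts* for file $n$ at this stage if $n$ is on its list and $n\notin\mathcal H_{k,\nu}$. File $n$ is *crowded* in $Q$ at stage $(\nu,h)$ if more than $B_h$ anchors in $Q$ count for it.

An anchor is *good* if, at every stage $(\nu,h)$, at most $2^{-h-1}s(\nu,h+1)$ of its listed files of class $\nu$ are crowded in the block containing it. At the last stage of each class this bound is less than one. For a good anchor we can therefore assign each listed file of class $\nu$ to the first stage $(\nu,h)$ at which it is not crowded. We call $s(\nu,h)$ the *window* of the file.

For given $s$ and $h$, at most one $\nu$ has $s(\nu,h)=s$. A good anchor thus has at most $4s+\sum_{h\ge1}2^{-h}s\le5s$ files with window $s$.

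*Requests.* Each slot has ten *cells*. The *distance* between two slots is the length of the smallest block containing both. There are $\lceil s/2\rceil$ slots, and hence at least $5s$ cells, at distance $s$ from an anchor. Each good anchor writes its files of window $s$ into these cells by an independent, uniformly random injection. Other anchors write nothing.

Since windows are at most $P_k$, each cell receives at most one file from each user. Its content is therefore a *partial demand* $\delta$, which assigns files $\delta_k\in\mathcal D_k$ to some of the users. Let $p(\delta)$ be the product of $p_{k,\delta_k}$ over those users. A random partial demand $\mathsf D$ is *spread* if $\Pr(\mathsf D\supseteq\delta)\le p(\delta)$ for every $\delta$.

**Claim 2.** *Given its position and list, each anchor is good with probability at least $1/2$. The content of each cell is spread.*

Two demand vectors $d,d'$ *cover* $\delta$ if $\delta_k\in\{d_k,d'_k\}$ whenever $\delta_k$ is defined. Let $\rho(\delta)$ be the minimum of $R_d+R_{d'}$ over covering pairs.

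**Claim 3.** *If $\mathsf D$ is spread, then $\mathbb E\rho(\mathsf D)\le4R$.*

For each cell choose a minimizing pair. Let $X_t$ consist of the twenty resulting messages for slot $t$, and let $X_Q=(X_t)_{t\in Q}$. Entropies below are over the library, with the schedule fixed. Write $F(\mathcal A)=\sum_{n\in\mathcal A}F_n$.

**Claim 4.** *Fix the schedule. Give each good anchor $a$, with user $k(a)$ and list $\mathcal L_a$, a weight $w_a\in[0,32]$. Then*
$$\sum_{a\text{ good}}w_a\bigl(F(\mathcal L_a)-M_{k(a)}\bigr)\le224\,\ell g\sum_tH(X_t).$$

We now prove the theorem. In Claim 4, choose
$$w_a=\frac{\lambda_{k(a)}P_{k(a)}}{\Pr(a\text{ is good}\mid\text{position and list of }a)},$$
which is at most $32$ by Claim 2. Take expectations over the schedule. User $k$ has $\tau/P_k$ anchors, so the left side becomes exactly
$$\tau\sum_k\lambda_k\Bigl(\sum_nq_{k,n}F_n-M_k\Bigr).$$
By (8) this is at least $\tau R_{\rm G}$. By Claims 2 and 3, $\mathbb EH(X_t)\le40R$. Hence $R_{\rm G}\le8960\,\ell gR$, which is the first inequality of the theorem.

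For the second, note that (3) is convex in $(x,z,b)$ and affine in $p$, and that (4) defines a compact convex set. By the minimax theorem, $\hat R_{\rm G}$ is the maximum of $R_{\rm G}$ over all popularities supported within the given demand sets. For each of these, $R^\star\le\hat R^\star$. The second inequality therefore follows from the first. ∎

### A. Proof of Claim 1 (Duality and Ordering)

In (3), write $p_{k,n}u^+$ as the maximum of $y_{k,n,s}u$ over $0\le y_{k,n,s}\le p_{k,n}$. Attach multipliers $\lambda_k\ge0$ to the memory constraints. The minimum of the Lagrangian over $b$ is finite exactly when
$$\sum_ny_{k,n,s}\le\lambda_ks\qquad\text{for all }k\text{ and }s<S. \tag{11}$$
Minimize next over $z$ and then over $x$. Linear programming duality gives $\lambda$ and $y$ satisfying (11) such that
$$R_{\rm G}\le\sum_nF_n\pi_n-\sum_k\lambda_kM_k,\qquad\pi_n=\min\Bigl\{1,\ \min_{s\in\mathcal S}\Bigl(\theta_s+\sum_k\min\{\lambda_k,y_{k,n,s}\}\Bigr)\Bigr\}.$$
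Since $\sum_ny_{k,n,s}\le1$, these relations remain true when $\lambda_k$ is replaced by $\min\{\lambda_k,1\}$. We may then also assume $y_{k,n,s}\le\lambda_k$.

Put $u_{k,n,s}=\max_{s'\le s}y_{k,n,s'}$. For fixed $n$, consider the polygonal path through the vectors $0,u_{\cdot,n,1},u_{\cdot,n,2},\dots,u_{\cdot,n,S}$. It is nondecreasing in every coordinate, and its endpoint has coordinate sum at least $\pi_n$. Let $v_{\cdot,n}$ be a point on it with sum exactly $\pi_n$. Then $v_{k,n}\le\min\{\lambda_k,p_{k,n}\}$. Set $q_{k,n}=v_{k,n}/\lambda_k$, or $0$ if $\lambda_k=0$. This gives (8). It also gives (9) for $\nu=1$, since $\pi_n\le1$.

Now let $\nu\ge2$ and $s=\nu/2$. The vectors $v_{\cdot,n}$ and $u_{\cdot,n,s}$ are comparable coordinatewise. By the definition of $\pi_n$ and by (11),
$$\sum_k(v_{k,n}-u_{k,n,s})^+=\Bigl(\pi_n-\sum_ku_{k,n,s}\Bigr)^+\le\frac2\nu,\qquad\sum_nu_{k,n,s}\le\lambda_k\nu.$$

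We build $<_\nu$ from its last element backwards, as in the smallest-last ordering of a graph. Let $\mathcal U$ be the set of files not yet placed. Call user $k$ *large* if $\sum_{n\in\mathcal U}q_{k,n}>2\nu$. The second inequality above shows that a large user has
$$\sum_{n\in\mathcal U}v_{k,n}\le2\sum_{n\in\mathcal U}(v_{k,n}-u_{k,n,s})^+.$$
By the first inequality, some $n\in\mathcal U$ then has $\sum_{k\text{ large}}v_{k,n}\le4/\nu$. Place this file last in $\mathcal U$ and continue. The large users at this step are exactly those with $n\notin\mathcal H_{k,\nu}$, which proves (9). ∎

### B. Proof of Claim 2 (Symmetrization Argument)

Fix the position and list of an anchor, a stage $(\nu,h)$, and a listed file $n$ of class $\nu$. The number of other anchors in the same block that count for $n$ is a sum of independent indicators. By (9), its mean is at most
$$\sum_{k:\ n\notin\mathcal H_{k,\nu}}\frac{s(\nu,h)}{P_k}q_{k,n}\le\frac{s(\nu,h)}8\cdot\frac4\nu=2^{-2^h}.$$
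The file is crowded only if this number is at least $B_h$. By a union bound over sets of $B_h$ anchors, that has probability at most $2^{-2^hB_h}$.

The list has at most $4\nu$ files of class $\nu$. By Markov's inequality, the anchor violates the condition at this stage with probability at most
$$\frac{4\nu\,2^{-2^hB_h}}{2^{-h-1}s(\nu,h+1)}=2^{\,2+h+2^{h+1}-2^hB_h}\le2^{\,2+h-2^{h+1}-g}\le2^{-h-g}.$$
The sum over all stages is at most $2\ell\,2^{-g}\le1/2$. This proves the first statement.

For the second, fix a cell in slot $t$ and a partial demand $\delta$ defined on a set $\mathcal K$ of participating users. For $k\in\mathcal K$, only one anchor $a_k$ of user $k$ can write into the cell, namely the one in the block of length $P_k$ containing $t$. Condition on all lists and on the positions of all anchors other than the $a_k$. Let $s_k$ be the distance from $a_k$ to $t$. The block of length $s$ containing $t$ contains $a_k$ exactly when $s_k\le s$. Thus the vector $(s_k)_{k\in\mathcal K}$ determines which files are crowded in each block containing $t$.

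Let $\nu_k$ be the class of $\delta_k$ for user $k$. Call $(s_k)$ *consistent* if, for every $k\in\mathcal K$, $s_k$ is the largest length $s(\nu_k,h)$ such that $\delta_k$ is not crowded at stage $(\nu_k,h)$ in the block containing $t$. If the cell contains $\delta$, then $(s_k)$ is consistent. Indeed, $s_k$ must be the window of $\delta_k$, and the blocks of length at least $s_k$ containing $a_k$ are the same as those containing $t$.

*At most one vector is consistent.* Suppose that two are. Let $s$ be the largest value such that some coordinate $k$ equals $s$ in one vector but not in the other. The coordinates exceeding $s$ agree. Hence each block of length at least $s$ containing $t$ holds the same anchors under both vectors. These blocks decide whether $s$ is the largest length at which $\delta_k$ is not crowded. Consistency thus gives $s_k=s$ in both vectors or in neither, a contradiction.

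The consistent vector, if there is one, occurs with probability at most $\prod_k\lceil s_k/2\rceil/P_k$. Given all positions, anchor $a_k$ writes $\delta_k$ into our cell with probability at most $1/(10\lceil s_k/2\rceil)$, independently over $k$, and only if $\delta_k$ is on its list. Averaging over the conditioning,
$$\Pr(\text{the cell contains }\delta)\le\prod_{k\in\mathcal K}\frac{q_{k,\delta_k}}{10P_k}\le\prod_{k\in\mathcal K}\lambda_kq_{k,\delta_k}\le p(\delta).\qquad∎$$

### C. Proof of Claim 3 (Covering Argument)

This claim plays the role of uniformization: it replaces the schedule's requests by requests drawn from the true distribution. The notion of spread is Talagrand's [18], and the proof uses a signed product kernel of the kind used by Friedgut [19]. To our recollection, the same argument has been applied by C. Li to the fractional form of Talagrand's discrete convexity problem. We claim no novelty for it and give the proof because we need nonbinary alphabets.

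Let $\mathcal A$ be a set of demand vectors of probability $\alpha>0$, and let $f$ be its indicator. For a partial demand $\delta$ defined on $\mathcal K$, put
$$\chi_\delta(d)=\prod_{k\in\mathcal K}\chi_{k,\delta_k}(d),\qquad\chi_{k,n}(d)=\frac{\mathbf 1\{d_k=n\}}{p_{k,n}}-1,\qquad\tilde f(\delta)=\mathbb E[f\chi_\delta].$$
In particular, $\tilde f(\emptyset)=\alpha$. For each user,
$$1+\sum_{n\in\mathcal D_k}p_{k,n}\chi_{k,n}(d)\chi_{k,n}(d')=\frac{\mathbf 1\{d_k=d'_k\}}{p_{k,d_k}}.$$
Multiply these identities over all users, multiply by $f(d)f(d')$, and average over independent $d,d'$. This gives
$$\sum_\delta p(\delta)\tilde f(\delta)^2=\alpha. \tag{12}$$

Suppose that no pair from $\mathcal A$ covers $\delta$. For any $d,d'\in\mathcal A$, some $k\in\mathcal K$ then has $\chi_{k,\delta_k}(d)=\chi_{k,\delta_k}(d')=-1$. Consequently
$$f(d)f(d')\prod_{k\in\mathcal K}\bigl(1-\chi_{k,\delta_k}(d)\chi_{k,\delta_k}(d')\bigr)=0\qquad\text{for all }d,d'.$$
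Expanding and averaging yields $\sum_{\delta'\subseteq\delta}(-1)^{|\delta'|}\tilde f(\delta')^2=0$, and so
$$\alpha^2\le\sum_{\emptyset\ne\delta'\subseteq\delta}\tilde f(\delta')^2.$$
Apply this with $\delta=\mathsf D$. Since $\mathsf D$ is spread, (12) gives
$$\alpha^2\Pr(\text{no pair from }\mathcal A\text{ covers }\mathsf D)\le\sum_{\delta'\ne\emptyset}p(\delta')\tilde f(\delta')^2=\alpha-\alpha^2.$$
The probability is therefore at most $\min\{1,(1-\alpha)/\alpha\}\le2(1-\alpha)$. The last bound also holds when $\alpha=0$.

Taking $\mathcal A=\{d:R_d\le r\}$ gives $\Pr(\rho(\mathsf D)>2r)\le2\Pr(R_d>r)$. Integrating over $r\ge0$ proves the claim. ∎

### D. Proof of Claim 4 (Cut-Set Argument)

We use cuts containing different numbers of messages for different files, as is done for popularity levels in [7]. Because the files are independent,
$$I(X;W_{\mathcal A}\mid W_{\mathcal C})\le I(X;W_{\mathcal A}\mid W_{\mathcal C'})\qquad\text{if }\mathcal C\subseteq\mathcal C'\text{ and }\mathcal A\cap\mathcal C'=\emptyset. \tag{13}$$

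Consider a good anchor of user $k$ with list $\mathcal L$. Let $\mathcal A_s$ be its files with window $s$, let $\mathcal A_{<s}$ be those with smaller windows, and let $Q_s$ be the block of length $s$ containing it. The blocks $Q_s$ are nested, and $W_{\mathcal A_s}$ can be decoded from $Z_k$ and $X_{Q_s}$. Expanding $I(Z_k;X_{Q_1},W_{\mathcal A_1},X_{Q_2},W_{\mathcal A_2},\dots)$ by the chain rule gives
$$M_k\ge\sum_sI(Z_k;W_{\mathcal A_s}\mid X_{Q_s},W_{\mathcal A_{<s}})=\sum_sH(W_{\mathcal A_s}\mid X_{Q_s},W_{\mathcal A_{<s}}).$$
Equivalently,
$$F(\mathcal L)-M_k\le\sum_sI(X_{Q_s};W_{\mathcal A_s}\mid W_{\mathcal A_{<s}}). \tag{14}$$

Use the chain rule once more to split the right side into one term per stage. The term for stage $(\nu,h)$ has the form $I(X_Q;W_{\mathcal A}\mid W_{\mathcal C})$. Here $Q$ is the anchor's block of length $s(\nu,h)$, $\mathcal A$ is the set of files assigned to the stage, and $\mathcal C\subseteq\mathcal L\setminus\mathcal A$.

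Fix the stage and the block $Q$, and let $\mathcal O$ be the set of files crowded there. Order the library by putting $\mathcal O$ first and the other files after it according to $<_\nu$. Let
$$e_n=I(X_Q;W_n\mid\text{all files preceding }n).$$
These numbers are the same for all anchors in $Q$, and $\sum_ne_n\le H(X_Q)$.

For our anchor, $\mathcal E=\mathcal O\cup\mathcal H_{k,\nu}$ is an initial segment of this order. It is disjoint from $\mathcal A$, because the files in $\mathcal A$ have class $\nu$ and are not crowded. By (13) and the chain rule,
$$I(X_Q;W_{\mathcal A}\mid W_{\mathcal C})\le I(X_Q;W_{\mathcal A}\mid W_{\mathcal C\cup\mathcal E})\le I(X_Q;W_{\mathcal L\setminus\mathcal E}\mid W_{\mathcal E})\le\sum_{n\in\mathcal L\setminus\mathcal E}e_n.$$

A file appears in the last sum only if it is not crowded and the anchor counts for it. It therefore appears for at most $B_h$ anchors in $Q$. The weighted sum of these terms over the good anchors in $Q$ is thus at most
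$$32B_hH(X_Q)\le32B_h\sum_{t\in Q}H(X_t).$$
The blocks of each stage partition the slots. Summing over blocks and stages and using (10) and (14) proves the claim. ∎

## References

[1] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[2] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[3] U. Niesen and M. A. Maddah-Ali, "Coded caching with nonuniform demands," arXiv:1308.0178.

[4] J. Zhang, X. Lin, and X. Wang, "Coded caching under arbitrary popularity distributions," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[5] S. Wang, W. Li, X. Tian, and H. Liu, "Coded caching with heterogenous cache sizes," arXiv:1504.01123.

[6] J. Zhang, X. Lin, and C.-C. Wang, "Closing the gap for coded caching with distinct file sizes," in *Proc. IEEE ISIT*, 2019.

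[7] J. Hachem, N. Karamchandani, and S. Diggavi, "Coded caching for multi-level popularity and access," arXiv:1404.6563.

[8] Z. Chen, P. Fan, and K. B. Letaief, "Fundamental limits of caching: Improved bounds for small buffer users," arXiv:1407.1935.

[9] C. Tian and J. Chen, "Caching and delivery via interference elimination," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[10] C.-H. Chang and C.-C. Wang, "Coded caching with heterogeneous file demand sets—The insufficiency of selfish coded caching," in *Proc. IEEE ISIT*, 2019.

[11] C.-H. Chang, B. Peleato, and C.-C. Wang, "Coded caching with full heterogeneity: Exact capacity of the two-user/two-file case," *IEEE Trans. Inf. Theory*, 2022.

[12] C. Zhang, S. Wang, V. Aggarwal, and B. Peleato, "Coded caching with heterogeneous user profiles," arXiv:2201.10646.

[13] F. Brunero and P. Elia, "On the optimality of coded caching with heterogeneous user profiles," arXiv:2210.06066.

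[14] F. Brunero and P. Elia, "Unselfish coded caching can yield unbounded gains over symmetrically selfish caching," arXiv:2109.04807.

[15] Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, "Index coding with side information," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[16] K. Wan, D. Tuninetti, and P. Piantanida, "On the optimality of uncoded cache placement," arXiv:1511.02256.

[17] N. B. Shah, K. V. Rashmi, P. V. Kumar, and K. Ramchandran, "Distributed storage codes with repair-by-transfer and nonachievability of interior points on the storage-bandwidth tradeoff," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[18] M. Talagrand, "Are many small sets explicitly small?" in *Proc. ACM STOC*, 2010.

[19] E. Friedgut, "On the measure of intersecting families, uniqueness and stability," *Combinatorica*, vol. 28, 2008.
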